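# Optimal optomechanical driving of spin quantum memories with telecom photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optomechanical cavities let telecom light drive spin qubits through strain, but saturation of the mechanical amplitude limits the driving rate. Here we show theoretically that a suitable optical waveform removes this saturation. We derive the largest mean amplitude that any light of a given average power can produce in a single-mode cavity, and construct a chirped drive that attains it and is stable at every power. The optimal amplitude is linear in power, whereas unmodulated and sinusoidally intensity-modulated drives grow at most as its 3/5 power. A red-detuned laser and one phase modulator keep the linear scaling and tolerate large parameter errors. For a recent published benchmark, the optimal drive more than doubles the best reported amplitude.

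---

**Solid-state spins are leading candidates for the memories of a quantum network [1], yet few of them have optical transitions in the telecom band. Strain gives another way to address them, and piezoelectrically generated vibrations can rotate nitrogen-vacancy (NV) spins coherently [2, 3]. Shandilya *et al.* [4] generated the vibrations with 1564 nm light in a diamond microdisk. They inferred a spin driving rate of 168 kHz, too slow for coherent oscillations. They attributed this limit to clamping of the mechanical amplitude, and expected direct optical driving to be clamped as well. Here we determine the highest rate that an optomechanical cavity allows at a given optical power, and show how to reach it.**

Clamping occurs because a vibrating cavity sweeps its resonance away from the laser [5, 6]. It sets in when the modulation index $\beta$, the peak cavity frequency shift divided by the mechanical frequency, approaches one. Several methods postpone it. A modulated pump can steer the resonator onto an otherwise inaccessible attractor [7], and two-tone drives increase the amplitude [8, 9]. Parsa *et al.* [10] reached $\beta\approx9$ in a diamond microdisk by sweeping the detuning along a bistable branch. Zohari *et al.* [11] reached a strain of $1.1\times10^{-3}$ in a diamond optomechanical crystal. Most recently, Jansen and Verhagen [12] showed that sinusoidal intensity modulation outperforms an unmodulated laser of equal mean power, but found that it too saturates. To our knowledge, the optimum over all waveforms has not been determined.

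In this Article, we solve that optimization problem. We prove an upper bound that covers arbitrary modulation, feedback and quantum states of light, and we give an exact solution of the nonlinear dynamics that attains it. We then give two drives that exchange some amplitude for tolerance to errors.

Our constructions use known ideas. Matching a laser's frequency to a moving cavity is the dynamic resonance of Rakhmanov *et al.* [13]. Moving the laser phase into the cavity detuning is standard in the theory of phase noise [14]. For weak modulation, our red-detuned drive is the configuration of optomechanically induced transparency [15]. Krasnok [16] recently posed an analogous optimization of pulses for nonlinear optical conversion. The new results are the sharp bound, its stable attainment and locking at arbitrarily large amplitude.

## Theory

### Limit on optomechanical phonon excitation

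We use the standard model of one optical and one mechanical mode [17]. Their energy decay rates are $\kappa$ and $\gamma\le\kappa/10$, their single-photon coupling rate is $g$, and the waveguide couples to the cavity at rate $\kappa_{\rm ex}$. The input field $s(t)$, written in the frame of the cavity resonance, carries photon flux $\Phi(t)=|s|^2$.

Let $\omega$ be a reference frequency near the mechanical frequency $\omega_{\rm m}$, and let $\delta=\omega_{\rm m}-\omega$. We set $\delta=0$ except when discussing detuning. In terms of the phonon amplitude $b$, define $z=(2g/\omega)\,b\,e^{i\omega t}$, so that $\beta=|z|$. The cavity field $a$ and the motion obey

$$
\dot a=\Big[i\omega\,{\rm Re}(ze^{-i\omega t})-\frac{\kappa}{2}\Big]a+\sqrt{\kappa_{\rm ex}}\,s, \tag{1}
$$

$$
\dot z=-\Big(\frac{\gamma}{2}+i\delta\Big)z+\frac{2ig^2}{\omega}|a|^2e^{i\omega t}. \tag{2}
$$

A spin with single-phonon coupling rate $g_{\rm sm}$ is driven at the Rabi frequency $\Omega_{\rm m}=(g_{\rm sm}/g)\,\omega\beta$. We neglect its backaction on the resonator, which is minute for NV ground states [4].

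For a drive of mean flux $\Phi$, define

$$
k=\frac{\kappa}{\omega},\qquad X=\frac{g^2\kappa_{\rm ex}\Phi}{\gamma\omega^3},\qquad p=\frac{256\,X}{k(k^2+4)(k^2+16)}. \tag{3}
$$

Here $p$ is the power in units of the phonon lasing threshold for a laser on the blue sideband (Supplementary Section II).

The limit follows from photon counting. Motion shifts the cavity frequency but does not itself create or remove photons. For any input, the photon number $n=r^2$ therefore satisfies

$$
|\dot r+\kappa r/2|\le\sqrt{\kappa_{\rm ex}\Phi(t)}. \tag{4}
$$

Only the component of $n$ at frequency $\omega$ drives the resonator. Maximizing this component subject to Eq. (4) leads to the Mathieu equation

$$
\ddot Y+(\Lambda\cos\omega t-\kappa^2/4)\,Y=0, \tag{5}
$$

with $\Lambda>0$ fixed by requiring a positive periodic solution $Y$. Explicitly, $\Lambda=q\omega^2/2$, where $a_0(q)=-k^2$ and $a_0$ is the lowest Mathieu characteristic value [18].

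**Result 1 (upper bound).** Start with an empty cavity and no mean motion. For every input and every time $T$,

$$
\int_0^T\beta\,dt\le\Big(1+\frac{3\gamma}{\kappa}\Big)\,\sigma\int_0^T\Phi\,dt,\qquad \sigma=\frac{4g^2\kappa_{\rm ex}}{\gamma\omega\Lambda}. \tag{6}
$$

In a periodic state of frequency $\omega$, the cycle average of $z$ has magnitude at most

$$
\beta_{\max}=\sigma\Phi=8X/q. \tag{7}
$$

The proof is in Supplementary Section I. Classically, Eq. (6) holds for each trajectory, including chaotic and feedback-controlled ones. For quantum light it holds with $\beta=|\langle z\rangle|$. It is unaffected by Kerr and thermo-optic frequency shifts, which do not enter Eq. (4).

A coherent spin flip requires $\int\Omega_{\rm m}dt\ge\pi$. Up to the factor $1+3\gamma/\kappa$, it therefore costs at least

$$
N_\pi=\frac{\pi\gamma\Lambda}{4\,g\,g_{\rm sm}\kappa_{\rm ex}} \tag{8}
$$

input photons, whatever the shape and duration of the pulse.

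### Reaching the limit

Equation (4) is an equality when the input stays in phase with the intracavity field. This can be arranged without feedback, because the resulting motion is known in advance.

Choose any real envelope $f(t)$ and solve the linear equation $\dot r+\kappa r/2=\sqrt{\kappa_{\rm ex}}f$. Let $z_r$ solve Eq. (2) with $|a|^2=r^2$, which is also a linear problem. Then apply

$$
s=f\,e^{i\theta},\qquad \dot\theta=\omega\,{\rm Re}(z_re^{-i\omega t}). \tag{9}
$$

Substitution shows that $a=re^{i\theta}$ and $z=z_r$ solve Eqs. (1) and (2) exactly, including the ring-up from rest.

**Result 2 (attainment and stability).** The envelope $f_*\propto\dot Y+\kappa Y/2$, normalized to mean flux $\Phi$, produces a periodic state of amplitude $\beta_{\max}$. At every power this state is asymptotically stable, with Floquet exponents $-\kappa/2$ and $-\gamma/2$, each occurring twice.

To obtain the amplitude, note that $r\propto Y$. Multiplying Eq. (5) by $Y$ and averaging over a cycle, denoted by an overbar, gives

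$$
\Lambda\,\overline{r^2\cos\omega t}=\overline{(\dot r+\kappa r/2)^2}=\kappa_{\rm ex}\Phi .
$$

Since $Y$ is even, the cycle average of Eq. (2) gives $\bar z=i\beta_{\max}$.

For stability, write $a=(r+\xi+i\eta)e^{i\theta}$ and $z=z_r+\zeta$, with $\xi$ and $\eta$ real. To first order,

$$
\dot\xi=-\frac{\kappa}{2}\xi,\qquad
\dot\zeta=-\frac{\gamma}{2}\zeta+\frac{4ig^2}{\omega}r\xi e^{i\omega t},\qquad
\dot\eta=-\frac{\kappa}{2}\eta+\omega r\,{\rm Re}(\zeta e^{-i\omega t}). \tag{10}
$$

This periodic system is triangular, so its exponents are the diagonal entries. A small displacement changes only the optical phase, which exerts no force, so backaction cannot destabilize the orbit.

A burst of this waveform lasting many cycles and cavity lifetimes, followed by free ring-down, attains Eq. (8) up to edge corrections.

The Mathieu function is hardly needed in practice. The envelope $f\propto1+\sqrt2\cos\omega t$ gives Eq. (7) with $q$ replaced by $k\sqrt{(k^2+4)/2}$ (Supplementary Section I). It is within 1.5% of optimal at both $k=0.83$ and $k=1$, and becomes optimal as $k\to0$.

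### Locking the resonator with a phase modulator

The optimal orbit has no optical restoring force, so it requires increasingly precise calibration as $\beta$ grows. A restoring force can be supplied by laser cooling relative to the programmed motion.

Let $B(t)$ be the desired complex amplitude. Apply $s=h(t)e^{i\varphi}$ with $\dot\varphi=\omega\,{\rm Re}(Be^{-i\omega t})$. For constant $B$, this is sinusoidal phase modulation of depth $|B|$. In the variables $\alpha=ae^{-i\varphi}$ and $\zeta=z-B$, Eqs. (1) and (2) become

$$
\dot\alpha=\Big[i\omega\,{\rm Re}(\zeta e^{-i\omega t})-\frac{\kappa}{2}\Big]\alpha+\sqrt{\kappa_{\rm ex}}\,h,
$$

$$
\dot\zeta=-\Big(\frac{\gamma}{2}+i\delta\Big)\zeta+\frac{2ig^2}{\omega}|\alpha|^2e^{i\omega t}-D,\qquad D=\dot B+\Big(\frac{\gamma}{2}+i\delta\Big)B. \tag{11}
$$

The optical nonlinearity now depends only on the error $\zeta$. The large amplitude $B$ appears only as a force $D$.

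Results 3–5 below use the standard cycle-averaged dynamics [5, 6]. These are valid when $(1+p)\gamma$ and $|\delta|$ are small compared with $\kappa$ and $\omega$ (Supplementary Section II).

**Result 3 (one phase modulator).** Take a constant-power laser on the red sideband, $h=\sqrt\Phi\,e^{i\omega t}$. Suppose that $|\zeta(0)|\le1.4$ and that, at all times,

$$
|D|\le\frac{\gamma}{2}\,(1.4+0.839\,p). \tag{12}
$$

Then $|z-B|\le1.4$ at all times. If $D$ is constant, $z-B$ converges to a constant.

The proof is in Supplementary Section III. Starting from rest with $\delta=0$, the ramp $B=(1.4+0.839p)(1-e^{-\gamma t/2})$ satisfies Eq. (12). It ends in a phase-locked oscillation with

$$
\beta\ge0.839\,p. \tag{13}
$$

Relative to Ref. [4], this scheme needs the opposite laser detuning and deeper phase modulation.

Because Eq. (12) is an inequality, the power, damping and mechanical frequency need not be known precisely. For example, a resonator programmed to half of the largest allowed $|B|$ stays locked if the power falls by half. The same condition gives a guaranteed tuning range in $\delta$ and a guaranteed switching speed, both of which grow with power.

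Equation (13) is about half of $\beta_{\max}$. The remaining factor can be recovered while keeping a tolerance that does not shrink with power.

**Result 4 (robust approach to the limit).** Divert a fraction $w$ of the power into a red-detuned tone that shares the phase modulation:

$$
h=\sqrt{1-w}\,f_*+\sqrt{w\Phi}\,e^{i\omega t/2},\qquad 0<w<1 .
$$

Starting from rest, the resonator follows $B=i(1-w)\beta_{\max}(1-e^{-\gamma t/2})$ to within $\mu/4$. It does so for any fractional mismatch up to $\mu^2/9$ between the optical force and $D$. The constant $\mu\in(0,1]$ depends only on $w$ and $k$.

Supplementary Section IV gives the proof and the value of $\mu$. The guaranteed margin is small: 0.25% for $w=0.2$ and $k=0.83$. Result 3 is therefore the more practical scheme.

### Estimating the gain in spin driving rate

Drives of fixed spectral shape cannot match this scaling. Write the input as a sum of tones with amplitudes $s_l$, and define $M=(\sum_l|s_l|)^2/\sum_l|s_l|^2$. An unmodulated laser has $M=1$, two tones have $M\le2$, and full-depth sinusoidal intensity modulation has $M=32/\pi^2$.

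**Result 5 (earlier drives).** At any detuning and on any attractor branch, steady sinusoidal motion obeys

$$
\beta^{5/3}\le 8\pi c^2X\coth\Big(\frac{\pi k}{2}\Big)\times
\begin{cases}M/k,&\text{in general},\\[2pt] 1/(1+k^2),&\text{for one tone},\end{cases} \tag{14}
$$

where $c=0.7857\ldots$ (Supplementary Section V).

The advantage of Results 2–4 over these drives thus grows at least as $p^{2/5}$. Table I gives finite-power comparisons.

**Table I. Modulation index $\beta$ at equal mean input power.** Entries marked † are the values reported in Ref. [12] for cooperativity $C_0=16X/k^3\approx49$. The others follow from our formulas.

| Drive | Benchmark of Ref. [12], $k=1$ | Microdisk of Ref. [4], $p=3$ | Microdisk of Ref. [4], $p=10$ |
|---|---|---|---|
| Unmodulated, best detuning | 4.6† | ≤ 3.6 | ≤ 7.3 |
| Intensity modulated, fixed frequency | 5.2† | – | – |
| Intensity modulated, tracked frequency | 7.4† | – | – |
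| One phase modulator, Eq. (13) | ≥ 7.7 | ≥ 2.5 | ≥ 8.3 |
| Optimal, Eq. (7) | **15.7** | **4.8** | **16** |

For the benchmark of Ref. [12], the optimal drive gives 2.1 times the best reported amplitude. The phase modulator alone also exceeds that amplitude, starting from rest and without frequency tracking.

Equations (7) and (14) also allow a comparison with Ref. [10], whose device has $k\approx1.2$. Any single-mode cavity with this $k$ that reaches $\beta=9$ with an unmodulated laser reaches $\beta\ge24$ with the optimal drive at the same power.

The microdisk of Ref. [4] has $k\approx0.83$ and a threshold of 10.2 mW in the fibre, giving $\beta_{\max}\approx1.6\,p$. Its measured 9 pm amplitude corresponds to $\beta\approx0.34$, using the 78 GHz/nm coupling of a similar microdisk [10]. Its inferred spin driving rate then fixes the calibration $\Omega_{\rm m}/2\pi\approx0.5\,\beta$ MHz.

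With this calibration, the optimal drive gives 0.8 MHz at the threshold power, nearly five times the rate in Ref. [4]. At $p=10$, the phase modulator gives about 4 MHz and the optimal drive about 8 MHz. For $T_2^*=0.8\ \mu$s, the product $\Omega_{\rm m}T_2^*$ rises from 0.84 to about 20 and 40, respectively. Equation (8) corresponds to about 6 nJ per spin flip.

These rates are predictions for an ideal device. Table I is the like-for-like comparison, since a measured amplitude also reflects experimental imperfections.

## Discussion and future directions

### Operating under a heating constraint

A resonant drive stores more light than a detuned one, so absorption may limit an experiment before the available power does. The same method solves this problem too.

Write $\Lambda(\kappa)$ for the eigenvalue in Eq. (5). For any $\tilde\kappa\ge\kappa$, apply Eq. (S1) with $\tilde\kappa$ in place of $\kappa$ and use Eq. (4). In a periodic state this gives

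$$
|\bar z|\le\frac{4g^2}{\gamma\omega\Lambda(\tilde\kappa)}\Big[\kappa_{\rm ex}\Phi+\frac{\tilde\kappa^2-\kappa^2}{4}\,\bar n\Big]. \tag{15}
$$

Equation (9) attains equality when $r$ is the Mathieu solution for $\tilde\kappa$, and Eq. (10) again shows stability. As $\tilde\kappa$ increases from $\kappa$, the ratio $\bar n/\Phi$ varies continuously and tends to zero. This family therefore contains the optimal periodic drive for any pair of limits on input power and stored energy.

Other practical constraints remain. The modulator must supply a phase depth of about $\beta$ radians. We have assumed linear elasticity, fixed damping and no photothermal force. The microdisk stress at $\beta=16$ would be about 1 GPa, a strain comparable to that reached in Ref. [11]. Result 1 also holds for a backscattering doublet with a common linewidth, with $n$ the total photon number, but our constructions assume that one optical mode is addressed.

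### Conclusion

The largest spin driving rate of a single-mode optomechanical interface is proportional to the optical power, with the coefficient given by Eq. (7). A chirped drive attains it, and one phase modulator attains a fixed fraction of it robustly. Amplitude clamping therefore need not prevent coherent control of NV spins with telecom light in existing microdisks. Equation (8) also shows that waveform design cannot bring such control near the single-photon level, which still requires stronger coupling or lower loss.

**Data availability.** No experiments or simulations were performed. All numbers come from the cited papers or from the formulas given here.

## Supplementary Information

### I. Proof of the upper bound

**Photon number.** The Langevin equation for $a$ gives

$$
\dot n=-\kappa n+2\sqrt{\kappa_{\rm ex}}\,{\rm Re}\langle a^\dagger a_{\rm in}\rangle ,
$$

because the optomechanical interaction commutes with $a^\dagger a$. The Cauchy–Schwarz inequality gives $|\langle a^\dagger a_{\rm in}\rangle|\le\sqrt{n\Phi}$. Dividing by $2\sqrt n$ yields Eq. (4). Zeros of $n$ are handled by using $\sqrt{n+\epsilon}$ and letting $\epsilon\to0$. The classical argument is the same without expectation values.

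**Mathieu inequality.** The characteristic value $a_0(q)$ decreases from $0$ to $-\infty$ for $q\ge0$, and its eigenfunction is even and has no zeros [18]. Hence $\Lambda$ is unique and $Y={\rm ce}_0(\omega t/2,-q)$.

Put $y=\dot Y/Y$, so that $\dot y+y^2=\kappa^2/4-\Lambda\cos\omega t$. Let $R$ be real, and either periodic or square integrable on the line together with its derivative. Integrating by parts over a period or over the line gives

$$
0\le\int(\dot R-yR)^2dt=\int\Big[\dot R^2+\frac{\kappa^2}{4}R^2-\Lambda R^2\cos\omega t\Big]dt .
$$

This is Jacobi's ground-state identity. Shifting the time origin of $Y$ gives an arbitrary phase to the cosine. Since $\int R\dot R\,dt=0$,

$$
\Lambda\Big|\int R^2e^{i\omega t}dt\Big|\le\int\Big(\dot R^2+\frac{\kappa^2}{4}R^2\Big)dt=\int\Big(\dot R+\frac{\kappa}{2}R\Big)^2dt, \tag{S1}
$$

with equality for $R\propto Y$ in the periodic case. Equation (7) follows from Eqs. (4) and (S1) and the cycle average of Eq. (2).

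Two estimates follow. For $\kappa'\le\kappa$, comparing the middle expression in Eq. (S1) for the two linewidths gives the first one below. The trial function $R=1+A\cos\omega t$ with $A^2=2\kappa^2/(\kappa^2+4\omega^2)$ gives the second:

$$
\Lambda(\kappa')\ge\Big(\frac{\kappa'}{\kappa}\Big)^2\Lambda(\kappa),\qquad \Lambda(\kappa)\le\kappa\sqrt{\frac{\kappa^2+4\omega^2}{8}}. \tag{S2}
$$

Up to a time shift, this trial function has $\dot R+\kappa R/2\propto1+\sqrt2\cos\omega t$. That is the simple envelope in the main text.

**Arbitrary time dependence.** Equation (2), or its expectation value, gives

$$
z(t)=\frac{2ig^2}{\omega}\int_0^t n(t')\,e^{i\omega t'}e^{-\gamma(t-t')/2}dt' .
$$

Fix $t$, and set $\kappa'=\kappa-\gamma/2$ and $\Lambda'=\Lambda(\kappa')$. Define

$$
R(t')=\begin{cases}0,&t'<0,\\ r(t')\,e^{-\gamma(t-t')/4},&0\le t'\le t,\\ r(t)\,e^{-\kappa'(t'-t)/2},&t'>t.\end{cases}
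$$

On $[0,t]$ we have $\dot R+\kappa'R/2=(\dot r+\kappa r/2)e^{-\gamma(t-t')/4}$, and elsewhere this combination vanishes. The region $t'>t$ contributes $n(t)e^{i\omega t}/(\kappa'-i\omega)$ to $\int R^2e^{i\omega t'}dt'$. Applying Eq. (S1) with $\kappa'$, together with Eq. (4), gives

$$
\beta(t)\le\frac{2g^2}{\omega}\left[\frac{\kappa_{\rm ex}}{\Lambda'}\int_0^te^{-\gamma(t-t')/2}\Phi(t')\,dt'+\frac{n(t)}{\sqrt{\kappa'^2+\omega^2}}\right]. \tag{S3}
$$

Let $N=\int_0^T\Phi\,dt$. Squaring and integrating Eq. (4) with $r(0)=0$ gives $\int_0^Tn\,dt\le4\kappa_{\rm ex}N/\kappa^2$. Integrating Eq. (S3) and using both parts of Eq. (S2), we obtain

$$
\int_0^T\beta\,dt\le\frac{4g^2\kappa_{\rm ex}N}{\gamma\omega\Lambda'}\left[1+\frac{2\gamma\Lambda'}{\kappa^2\sqrt{\kappa'^2+\omega^2}}\right]\le\sigma N\,\frac{1+\sqrt2\,\gamma/\kappa}{(1-\gamma/2\kappa)^2}.
$$

The last factor is at most $1+3\gamma/\kappa$ for $\gamma\le\kappa/10$, which proves Eq. (6). A classical thermal force only adds the free Brownian motion to $z$. The bound then applies to the optically driven part.

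**Values of $q$.** The Fourier recurrence for ${\rm ce}_0$ gives

$$
k^2=\cfrac{2q^2}{4+k^2-\cfrac{q^2}{16+k^2-\cfrac{q^2}{36+k^2-\cdots}}}.
$$

For $k=0.834$, $1$ and $1.2$, this yields $q=1.264$, $1.558$ and $1.939$.

### II. Cycle-averaged dynamics

Let $\alpha_\zeta$ be the steady optical solution of Eq. (11) at fixed $\zeta$. The averaged equation is

$$
\dot\zeta=-\Big(\frac{\gamma}{2}+i\delta\Big)\zeta+K(\zeta)-D,\qquad K(\zeta)=\frac{2ig^2}{\omega}\,\overline{|\alpha_\zeta|^2e^{i\omega t}}. \tag{S4}
$$

**Accuracy.** The fields $h$ in Results 3 and 4 are bounded and have period $T_0=4\pi/\omega$. Thus $|\alpha|\le2\sqrt{\kappa_{\rm ex}}\max|h|/\kappa$. While $|\zeta|\le2$, it follows that $|\dot\zeta|\le\nu$, where $\nu$ is of order $(1+p)\gamma+|\delta|$ at fixed $k$.

Light that entered the cavity a time $\tau$ ago has acquired the phase $\omega\int_{t-\tau}^t{\rm Re}(\zeta e^{-i\omega t'})dt'$. Freeze $\zeta$ at the start of the current period. Integration by parts shows that this changes the phase by at most $2\nu(T_0+\tau)$.

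The change in $\zeta$ over one period therefore agrees with Eq. (S4) up to a velocity error of order $\nu^2(T_0+1/\kappa)$. The trapping inequalities below are strict. They consequently persist in the exact equations for sufficiently large $\omega/\gamma$ at fixed $p$, $k$ and $\delta/\gamma$, with the radius enlarged by $O(\nu T_0)$.

**A single tone.** Take $h=\sqrt\Phi\,e^{-i\Delta t}$ and let $\rho=|\zeta|$. Time translation shows that $K=-\Sigma(\rho)\zeta$ for some complex function $\Sigma$, so we may take $\zeta$ real. Define

$$
\chi_j=\frac{1}{\kappa/2-i(\Delta+j\omega)},\qquad L_j=|\chi_j|^2 .
$$

The standard Bessel solution [5] is

$$
\alpha_\zeta=\sqrt{\kappa_{\rm ex}\Phi}\;e^{i\rho\sin\omega t}\sum_jJ_j(\rho)\,\chi_j\,e^{-i(\Delta+j\omega)t}. \tag{S5}
$$

Using ${\rm Im}(\chi_j^*\chi_{j+1})=\kappa\omega L_jL_{j+1}/2$, the optical damping $\Gamma=2\,{\rm Re}\,\Sigma$ satisfies

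$$
\rho\,\Gamma(\rho)=2g^2\kappa\kappa_{\rm ex}\Phi\sum_jJ_jJ_{j+1}L_jL_{j+1}. \tag{S6}
$$

In particular, $\Gamma(0)=g^2\kappa\kappa_{\rm ex}\Phi L_0(L_1-L_{-1})$. This equals $\pm p\gamma$ at $\Delta=\mp\omega$, which identifies $p=1$ as the lasing threshold.

### III. Proof of locking

Pair the terms $j$ and $-j-1$ in Eq. (S6):

$$
\rho\,\Gamma(\rho)=2g^2\kappa\kappa_{\rm ex}\Phi\sum_{j\ge0}J_jJ_{j+1}W_j,\qquad W_j=L_jL_{j+1}-L_{-j}L_{-j-1}. \tag{S7}
$$

For $\Delta<0$, every $W_j$ is positive. For $\rho\le2.4$, every $J_j(\rho)$ with $j\ge0$ is nonnegative. Keeping only $j=0$ gives

$$
\rho\,\Gamma(\rho)\ge2\Gamma(0)J_0J_1. \tag{S8}
$$

At $\Delta=-\omega$, we have $L_2=L_0\ge L_{-2}$, so $W_1\ge W_0$. Keeping two terms and using $J_0+J_2=2J_1/\rho$ gives

$$
\rho\,\Gamma(\rho)\ge4p\gamma\,J_1(\rho)^2/\rho .
$$

Neither the detuning nor the optical spring changes $|\zeta|$, so Eq. (S4) implies

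$$
\dot\rho\le-\tfrac12\big[\gamma+\Gamma(\rho)\big]\rho+|D| .
$$

Since $J_1(1.4)=0.54195$, we have $4J_1^2/\rho>0.839$ at $\rho=1.4$. Equation (12) then gives $\dot\rho<0$ on that circle, so $\zeta$ cannot leave the disk.

For constant $D$, Eq. (S4) is a planar flow with divergence $-\gamma-(\rho^2\Gamma)'/2\rho$. On $[0,1.4]$, each function $\rho J_jJ_{j+1}$ is increasing. For $j\ge1$ all its factors increase, and for $j=0$ its derivative is $\rho(J_0^2-J_1^2)\ge0$. Equation (S7) thus makes the divergence negative, and Bendixson's criterion excludes closed orbits and loops.

Fixed points satisfy the analytic equation $\rho^2|\gamma/2+i\delta+\Sigma(\rho)|^2=|D|^2$, so the disk contains finitely many. By the Poincaré–Bendixson theorem, $\zeta$ converges to one of them. This proves Result 3.

### IV. Robustness near the optimum

The two parts of $h$ in Result 4 beat at half-integer multiples of $\omega$. Their cross terms contribute neither to the mean flux nor to $K$. Hence $K=K_1+K_2$, where $K_1$ comes from $f=\sqrt{1-w}\,f_*$ and $K_2$ from the red-detuned tone. Result 2 gives $K_1(0)=i\gamma(1-w)\beta_{\max}/2$.

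For a real periodic input $u$, let $r_u$ solve $\dot r_u+\kappa r_u/2=\sqrt{\kappa_{\rm ex}}u$. Define $Q[u,v]=\overline{r_ur_ve^{i\omega t}}$. Apply Eq. (S1) and polarization to each real symmetric form ${\rm Re}(e^{i\phi}Q)$. This gives

$$
|Q[u,v]|\le\kappa_{\rm ex}\|u\|\,\|v\|/\Lambda ,
$$

where $\|\cdot\|$ is the root-mean-square value.

At fixed $\zeta$, put $\psi=\rho\sin(\omega t-\arg\zeta)$. The field $\alpha e^{-i\psi}$ is that of a stationary cavity driven by $f\cos\psi-if\sin\psi$. The change in $\overline{|\alpha|^2e^{i\omega t}}$ relative to $\zeta=0$ is therefore

$$
Q\big[f(\cos\psi-1),\,f(\cos\psi+1)\big]+Q\big[f\sin\psi,\,f\sin\psi\big].
$$

Since $|\psi|\le\rho$, each term has magnitude at most $\rho^2\kappa_{\rm ex}\|f\|^2/\Lambda$. Hence

$$
|K_1(\zeta)-K_1(0)|\le2\rho^2|K_1(0)| .
$$

Let $\Gamma_2$ be the small-amplitude damping due to the second tone, and define $\mu=\min\{1,\ \Gamma_2/(2|K_1(0)|)\}$. The power cancels in this ratio. For $k=0.834$, the ratio is $0.605\,w/(1-w)$.

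The ramp in Result 4 has $D=K_1(0)$. Allow instead a mismatch $|D-K_1(0)|\le\varepsilon|K_1(0)|$. Equation (S8) and the inequality $J_0J_1\ge(\rho/2)(1-3\rho^2/8)$, valid for $\rho\le1$, give

$$
\dot\rho\le|K_1(0)|\Big[2\rho^2+\varepsilon-\mu\rho\big(1-\tfrac38\rho^2\big)\Big].
$$

At $\rho=\mu/4$, the bracket equals $\varepsilon-\mu^2/8+3\mu^4/512$. This is negative for $\varepsilon\le\mu^2/9$, which proves Result 4.

### V. Drives of fixed spectral shape

Set $B=0$, so that $\rho=\beta$, and let $\omega$ be the oscillation frequency. We use Landau's bound [19]: $|J_\nu(x)|\le c\,x^{-1/3}$ for $\nu\ge0$ and $x>0$, with $c=0.7857\ldots$ We also use

$$
\sum_jL_j=\frac{2\pi}{\kappa\omega}\,\frac{\sinh\pi k}{\cosh\pi k-\cos(2\pi\Delta/\omega)}\le S\equiv\frac{2\pi}{\kappa\omega}\coth\frac{\pi k}{2}.
$$

Applying Eq. (S5) to each tone and using the triangle inequality gives $\bar n\le\kappa_{\rm ex}M\Phi c^2\beta^{-2/3}S$. A steady state requires $\gamma\beta/2\le|K|\le2g^2\bar n/\omega$. Together these give the first line of Eq. (14).

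For one tone, sum the identity $\chi_j^*\chi_{j+1}=(\chi_j^*+\chi_{j+1})/(\kappa-i\omega)$ over $j$ and take imaginary parts:

$$
\sum_jL_jL_{j+1}=\frac{2}{\kappa^2+\omega^2}\sum_jL_j .
$$

A steady state requires $\Gamma(\beta)=-\gamma$. Equation (S6) then gives

$$
\gamma\beta\le\frac{4g^2\kappa\kappa_{\rm ex}\Phi\,c^2\beta^{-2/3}S}{\kappa^2+\omega^2},
$$

which is the second line of Eq. (14).
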